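\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{Assumption}[definition]{Assumption}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{notation}{Notation}

\title{Poisson boundaries of lamplighter random walks\\ on fractals and other inhomogeneous graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the final lamp configuration is the Poisson boundary of the switch-walk-switch random walk over every uniformly transient graph of bounded degree whose spectral dimension exceeds two, and over supercritical percolation clusters in dimension three or more. No symmetry of the graph is needed. We also construct a transient weighted graph for which this description of the boundary is false.
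\end{abstract}

\begin{flushleft}
\textbf{MSC2010:} 60J50; 60J45; 60J10
\end{flushleft}

\section{Introduction}
Put a lamp at every vertex of an infinite connected graph $G$. Let a random walker on $G$ reset, by tosses of a fair coin, the lamps at both ends of each edge that it crosses. The lamps and the walker together form a Markov chain $Y_n=(\eta_n,X_n)$ on the wreath product $\mathbb{Z}_2\wr G$, known as the switch-walk-switch walk. If $\{X_n\}$ is transient, each lamp is reset only finitely often, so there is a final configuration $\zeta=\lim_n\eta_n$. Every bounded measurable function $\varphi$ then gives a bounded harmonic function
\begin{equation}\label{eq:rep}
h(\bm{x})=E_{\bm{x}}[\varphi(\zeta)],\qquad \bm{x}\in V(\mathbb{Z}_2\wr G).
\end{equation}
Kaimanovich and Vershik \cite{KV} asked whether, for $G=\mathbb{Z}^d$ with $d\ge3$, there are no others; in other words, whether $\zeta$ is the Poisson boundary. Erschler \cite{Ers} proved this for $d\ge5$. Lyons and Peres \cite{LP} proved it for $d\ge 3$, and in fact for all transient Cayley graphs and a wide class of step distributions. See \cite{KW,Sava} for earlier results on homogeneous trees and hyperbolic groups, and \cite{FS} for step distributions of finite entropy.

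These works rely on the entropy criteria of Kaimanovich \cite{Kai}, which require a transitive group of symmetries or some other form of stationarity. The statement \eqref{eq:rep}, on the other hand, makes sense on any transient graph.

\medskip
{\bf (Question)} Is the final configuration still the Poisson boundary when $G$ has no symmetry?
\medskip

Fractal graphs are a natural test case. Kumagai and Nakamura \cite{KN} studied the lamplighter walk over graphs with regular volume growth and
\begin{equation}\label{eq:HK}
p_n(x,y)\le cn^{-d_s/2}\qquad\text{for all }x,y\in V(G),\ n\ge1.
\end{equation}
They showed that $\{Y_n\}$ escapes at a linear rate when the spectral dimension $d_s$ is larger than $2$, as it is for the transient Sierpinski carpets. Our aim is to describe all of its asymptotic behavior in this regime. We prove two results:
\begin{itemize}
\item[$(1)$] The final configuration is the Poisson boundary for every bounded degree graph satisfying \eqref{eq:HK} with some $d_s>2$, and also for supercritical percolation clusters (Theorem \ref{Thm:main}).
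\item[$(2)$] There is a transient weighted graph, with uniformly elliptic transition probabilities and the Liouville property, for which the Poisson boundary is strictly larger (Theorem \ref{Thm:counter}).
\end{itemize}

The first result assumes nothing about volume growth, off-diagonal estimates or Harnack inequalities, and its hypothesis \eqref{eq:HK} is stable under rough isometries. As far as we know, it is new even for $\mathbb{Z}^3$ with arbitrary edge weights between $1$ and $2$. For the switch-walk-switch walk, it also gives a proof of the theorem of Lyons and Peres that does not use entropy.

If the walker leaves a finite set once and never comes back, then the state of the chain at that moment can be read from $\zeta$ and the exit point. This observation is used in \cite{LP}, with the cut spheres found by the second moment argument of James and Peres \cite{JP}. On a general graph we replace spheres by level sets of the Green function, as was done for cut times in \cite{BGS,HH}. The difficulty is that $\zeta$ shows only a random half of the visited vertices, so it does not tell us which levels are crossed only once. We do not try to identify these levels. We count them with signs, in such a way that the false candidates cancel in expectation. To control the count without gradient estimates, we give each exit point a weight built from the hitting distributions of its level.

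Section \ref{Sec:frame} contains the setting and the statements. Section \ref{Sec:level} gives moment estimates for the visits of $\{X_n\}$ to level sets of the Green function. In section \ref{Sec:PB} we prove a general criterion (Theorem \ref{Thm:crit}) and deduce Theorem \ref{Thm:main} from it. The counterexample is built in section \ref{Sec:counter}.

\begin{notation}
The letters $c,C$ stand for positive finite constants that may change from line to line. We write $s\asymp t$ if $cs\le t\le Cs$, $s^+=\max\{s,0\}$, and $\sharp A$ for the cardinality of $A$.
\end{notation}

\section{Framework and main results}\label{Sec:frame}

\subsection{Framework}
Let $G=(V(G),E(G))$ be an infinite, locally finite, connected graph without loops. Let $\mu_{xy}=\mu_{yx}$ be weights that are positive exactly on the edges. Put $m(x)=\sum_y\mu_{xy}$, and regard $m$ as a measure. The random walk $\{X_n\}$ on $(G,\mu)$ has transition probabilities $p(x,y)=\mu_{xy}/m(x)$. We write $p_n(x,y)=P_x(X_n=y)$ and
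\[
g(x,y)=\sum_{n\ge0}\frac{p_n(x,y)}{m(y)}=g(y,x).
\]
Let $g_A$ be the same quantity for the walk killed on leaving $A$. Further, let $T_A$ and $T_A^+$ be the first times $n\ge0$ and $n\ge1$ at which $X_n\in A$. Let $B(x,r)$ be the ball for the graph distance, and let $R=\{X_0,X_1,\dots\}$ be the set of visited vertices.

The vertices of $\mathbb{Z}_2\wr G$ are the pairs $\bm{x}=(\eta,x)$, where $x\in V(G)$ and $\eta:V(G)\to\{0,1\}$ has finite support. The lamplighter walk $Y_n=(\eta_n,X_n)$ moves from $(\eta,x)$ to $(\eta',y)$ with probability $p(x,y)/4$ whenever $\eta'=\eta$ outside $\{x,y\}$. It is irreducible. Set $\mathcal{F}_n=\sigma(Y_0,\dots,Y_n)$. We always assume that $\{X_n\}$ is transient, so that $\zeta=\lim_n\eta_n$ exists. Two facts are immediate from the definition.
\begin{itemize}
\item[(F1)] Given $\mathcal{F}_M$ and the whole path $\{X_n\}$, the values of $\zeta$ on $\{X_n:n\ge M\}$ are independent fair coins, and $\zeta=\eta_M$ elsewhere.
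\item[(F2)] If $h$ is harmonic for $\{Y_n\}$, then $h(\eta,x)$ does not depend on $\eta(x)$.
\end{itemize}

\begin{definition}
We say that $\zeta$ is the Poisson boundary if every bounded harmonic function of $\{Y_n\}$ has the form \eqref{eq:rep}.
\end{definition}

Equivalently, every shift-invariant event of $\{Y_n\}$ agrees almost surely with an event in $\sigma(\zeta)$.

\begin{Assumption}\label{Ass}
The following conditions on $(G,\mu)$ will be used.
\begin{enumerate}
\item[$(1)$] ($p_0$-condition) $\inf_xm(x)>0$, and for some $p_0>0$ we have $p(x,y)\ge p_0$ on every edge.
\item[$(2)$] (Uniform transience) $\inf_xP_x(T_x^+=\infty)>0$.
\item[$(3)$] (Spectral dimension above two) For some vertex $o$, some $d_s>2$ and some $C$, we have $p_n(o,o)\le Cn^{-d_s/2}$ for all $n\ge1$.
\end{enumerate}
\end{Assumption}

Since $P_x(T_x^+=\infty)^{-1}=\sum_np_n(x,x)$, the bound \eqref{eq:HK} with $d_s>2$ implies both (2) and (3). Condition (1) holds when the degrees are bounded and the weights are bounded above and below.

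\subsection{Main results}

\begin{theorem}\label{Thm:main}
(I) If Assumption \ref{Ass} (1), (2) and (3) hold, then $\zeta$ is the Poisson boundary.

\noindent (II) Let $G$ be the infinite cluster of supercritical Bernoulli bond percolation on $\mathbb{Z}^d$, $d\ge3$, with unit weights. Then for almost every $G$, $\zeta$ is the Poisson boundary.
\end{theorem}

Transience alone is not enough.

\begin{theorem}\label{Thm:counter}
There is a transient weighted graph satisfying Assumption \ref{Ass} (1) on which all bounded harmonic functions are constant, and for which $\zeta$ is not the Poisson boundary.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[$(1)$] Theorem \ref{Thm:main} (I) covers all the graphs in the transient case of \cite{KN}, in particular the Sierpinski carpet graphs with $d_s>2$ (see \cite{BB}). It also covers all non-amenable graphs of bounded degree, and all bounded degree graphs roughly isometric to a transient vertex-transitive graph. See \cite{Woess} for \eqref{eq:HK} in these cases.
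\item[$(2)$] A bounded harmonic function on $G$ lifts to $\mathbb{Z}_2\wr G$. So in Theorem \ref{Thm:main}, a random half of the visited vertices determines the limit of $\{X_n\}$ in its own Poisson boundary.
\item[$(3)$] Our proof uses that a lamp is completely reset at each visit, and we do not treat other switching rules. We also do not know whether an example as in Theorem \ref{Thm:counter} exists with bounded weights.
\end{enumerate}
\end{remark}

\section{Level sets of the Green function}\label{Sec:level}
In this section Assumption \ref{Ass} (1) is in force. Fix $o\in V(G)$ and put $u(x)=g(x,o)$. This function is superharmonic, and harmonic outside $o$. A number $a$ with $0<a<\min\{1,u(o)\}$ is called a {\it level}. Define
\begin{gather*}
A_a=\{x:u(x)>a\},\qquad N_a=\{y\notin A_a: y\text{ has a neighbor in }A_a\},\\
\mathcal{V}(a)=m(A_a),\qquad v_a=\sharp(R\cap N_a).
\end{gather*}
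We assume throughout the section that $\mathcal{V}(a)<\infty$ for all levels. Then $A_a$ and $N_a$ are finite, and
\begin{equation}\label{eq:basic}
p_0a<u(y)\le a\quad(y\in N_a),\qquad m(N_a)\le\mathcal{V}(a)/p_0.
\end{equation}

\subsection{First and last visits}
Order the vertices of $R\cap N_a$ by the times of their first visits, and let $\alpha^a_k(y)$ be the $P_o$-probability that $y$ is the $k$-th one. Next order them by the times of their last visits, and let $\omega^a_k(y)$ be the $P_o$-probability that $y$ is the $k$-th from the end. These are measures on $N_a$ of mass at most $1$, and of mass exactly $1$ when $k=1$. We have
\begin{equation}\label{eq:exit}
\alpha_1^a(y)=\sum_{x\in A_a}g_{A_a}(x,o)\mu_{xy},\qquad
\omega^a_k(y)=u(y)m(y)P_y(T_y^+=\infty,\ v_a=k).
\end{equation}
We compare both with the current entering $y$ from $A_a$,
\[
\theta_a(y)=\sum_{x\in A_a}\mu_{xy}(u(x)-u(y))>0 .
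\]

\begin{lemma}\label{Lem:comp}
For every level $a$ and $y\in N_a$, we have $\omega_1^a(y)\le p_0^{-1}\theta_a(y)\le p_0^{-2}\alpha_1^a(y)$.
\end{lemma}

\begin{proof}
Let $\phi=g_{A_a}(\cdot,o)-(u-a)$. It is harmonic in the finite set $A_a$ and equals $a-u\ge0$ outside. By the maximum principle $\phi\geq 0$, that is,
\begin{equation}\label{eq:gA}
g_{A_a}(\cdot,o)\ge u-a .
\end{equation}
If $x\in A_a$ is adjacent to $y$, then $\phi(x)\ge p_0\phi(y)=p_0(a-u(y))$. Hence $g_{A_a}(x,o)\ge p_0(u(x)-u(y))$, and \eqref{eq:exit} gives the second inequality.

A walk from $z\notin A_a$ can reach $o$ only through $N_a$, so $u(z)\le aP_z(T_{N_a}<\infty)$. A walk from $z\in A_a$ hits $N_a$ almost surely. Thus $aP_z(T_{N_a}=\infty)\le(a-u(z))^+$ for all $z$. Using \eqref{eq:exit} and then the harmonicity of $u$ at $y$, we get
\[
\omega_1^a(y)\le\sum_z\mu_{yz}(a-u(z))^+
=m(y)(a-u(y))+\sum_{x\in A_a}\mu_{xy}(u(x)-a).
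\]
Since $m(y)\le p_0^{-1}\sum_{x\in A_a}\mu_{xy}$, the right-hand side is at most $p_0^{-1}\theta_a(y)$.
\end{proof}

For a finite path $\pi=(x_0,\dots,x_j)$ with $j\ge0$, put $p(\pi)=\prod_{i<j}p(x_i,x_{i+1})$ and $[\pi]=m(x_0)p(\pi)$. The weight $[\pi]$ does not change when $\pi$ is reversed. The weight of a set of paths is the sum of the weights of its elements.

Let $b<a$ be levels, let $K\ge1$ and put $U=N_a\cup N_b$. Let $\mathcal{P}(y,z)$ be the set of paths from $y$ to $z$ that visit each of $y$ and $z$ exactly once and visit at most $2K$ distinct vertices of $U$. For $y=z$ it consists of the path of length zero. Note that $[\mathcal{P}(y,z)]=[\mathcal{P}(z,y)]$.

\begin{lemma}\label{Lem:paths}
With a constant depending only on $p_0$,
\[
\sum_{y\in N_a,\,z\in N_b}[\mathcal{P}(y,z)]\le CK^2\min\Big\{\frac1{a-b},\,\mathcal{V}(a)\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal{P}$ be the union of the sets $\mathcal{P}(y,z)$. We claim that if every path in $\mathcal{P}$ has a subpath in a family $\mathcal{Q}$, then $[\mathcal{P}]\le(2K)^2[\mathcal{Q}]$.

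Indeed, write $\pi=\pi_1\sigma\pi_2$ with $\sigma\in\mathcal{Q}$, and let $\check\pi_1$ be the reversal of $\pi_1$. Then $[\pi]=p(\check\pi_1)[\sigma]p(\pi_2)$. Each of $\check\pi_1$ and $\pi_2$ starts at an endpoint of $\sigma$ and stops on first reaching its $j$-th distinct vertex of $U$, for some $j\le2K$. For a given starting point and a given $j$, such paths have total probability at most $1$. This proves the claim.

Taking for $\mathcal{Q}$ the paths of length zero in $N_a$, and using \eqref{eq:basic}, we obtain the bound by $\mathcal{V}(a)$.

For the other bound, let $N'=\{y\in N_a:u(y)>(a+b)/2\}\subset A_b$ and $N''=N_a\setminus N'$. Let $\mathcal{Q}$ consist of the paths of length zero in $N''$, together with the paths from $N'$ to $N_b$ whose interior vertices lie in $A_b\setminus N'$. Every path in $\mathcal{P}$ has a subpath in $\mathcal{Q}$. For $y\in N''$ we have $\theta_a(y)\ge p_0m(y)(a-b)/2$, so Lemma \ref{Lem:comp} gives $m(N'')\le2p_0^{-2}/(a-b)$. By \eqref{eq:gA}, $g_{A_b}(\cdot,o)\ge(a-b)/2$ on $N'$. Hence, by reversal, the strong Markov property and \eqref{eq:exit}, the remaining paths of $\mathcal{Q}$ have weight
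\[
\sum_{z\in N_b}\sum_{x\in A_b}\mu_{zx}P_x(T_{N'}<T_{N_b})
\le\frac2{a-b}\sum_{z\in N_b}\sum_{x\in A_b}\mu_{zx}\,g_{A_b}(x,o)=\frac2{a-b}.\qedhere
\]
\end{proof}

\subsection{Moment estimates}
Fix $p_1\in(0,1/2]$. We call a vertex {\it good} if it belongs to
\[
\mathcal{G}=\{y:P_y(T_y^+=\infty)\ge p_1\},
\]
and we call a level $a$ {\it good} if $\omega_1^a(\mathcal{G})\ge p_1$. Let $\mathcal{L}_o$ be the set of good levels. In this subsection the constants depend only on $p_0$ and $p_1$; in particular, they do not depend on $o$.

For $y\in N_a$ define
\[
\gamma_a(y)=\sum_{k\ge1}\frac{\alpha_k^a(y)+\omega_k^a(y)}{k^2},\qquad
w_a(y)=\frac{m(y)}{\gamma_a(y)}1_{\mathcal{G}}(y),
\]
and put $W_a=\sum_{y\in R\cap N_a}w_a(y)$. Note that $\gamma_a(y)>0$ and $\sum_y\gamma_a(y)\le4$.

\begin{lemma}\label{Lem:mom}
$(1)$ If $a$ is a good level, then $E_o[W_a;\,v_a=1]\ge c/a$.

\noindent $(2)$ For all levels $b<a$ and all $K\ge1$,
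\[
E_o[W_aW_b;\ v_a\le K,\ v_b\le K]\le\frac{CK^6}{b}\min\Big\{\frac1{a-b},\,\mathcal{V}(a)\Big\}.
\]
\end{lemma}

\begin{proof}
(1) The walk visits $N_a$ exactly once, and does so at $y$, with probability $\alpha_1^a(y)\omega_1^a(y)/(u(y)m(y))$. By Lemma \ref{Lem:comp} and the Cauchy-Schwarz inequality,
\[
E_o[W_a;\,v_a=1]\ge\frac{p_0^2}{a}\sum_{y\in N_a\cap\mathcal{G}}\frac{\omega_1^a(y)^2}{\gamma_a(y)}\ge\frac{p_0^2p_1^2}{4a}.
\]

(2) Let $y\in N_a$ and $z\in N_b$ be good vertices. We bound the probability of $\{T_y\le T_z<\infty,\ v_a\le K,\ v_b\le K\}$ by splitting the path at $T_y$ and $T_z$. The first piece contributes at most
\[
\sum_{k\le K}\alpha_k^a(y)\le K^2\gamma_a(y).
\]
A walk started at a good vertex visits it at most $1/p_1$ times on average. So, splitting the second piece at its last visit to $y$, we see that it contributes at most $[\mathcal{P}(y,z)]/(p_1m(y))$. In the same way, by \eqref{eq:exit} and \eqref{eq:basic}, the third piece contributes at most
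\[
P_z(v_b\le K)\le\frac1{p_1}\sum_{k\le K}\frac{\omega_k^b(z)}{u(z)m(z)}\le\frac{K^2\gamma_b(z)}{p_0p_1b\,m(z)}.
\]
The product of the three bounds and $w_a(y)w_b(z)$ is $CK^4[\mathcal{P}(y,z)]/b$. The case $T_z<T_y$ gives the same bound with $1/a\le1/b$ in place of $1/b$. Now sum over $y,z$ and apply Lemma \ref{Lem:paths}.
\end{proof}

Put $L(a)=\log(e+\mathcal{V}(a))$. We call a measure $\lambda(da)=1_I(a)L(a)^{-1}da$ {\it admissible} if $I\subset\mathcal{L}_o$ is a Borel set bounded away from $0$ and $\int a^{-1}\lambda(da)=1$. As $a$ ranges over $I$, the set $A_a$ takes only finitely many values. For such a measure, define
\[
S_K=\int W_a1_{\{v_a\le K\}}\,\lambda(da).
\]

\begin{proposition}\label{Prop:S}
There are $C,c_*>0$, depending only on $p_0$ and $p_1$, such that for every admissible $\lambda$ and every $K\ge1$,
\[
E_o[S_K^2]\le CK^6\qquad\text{and}\qquad P_o(S_1\ge c_*)\ge c_*.
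\]
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:mom} (2),
\[
E_o[S_K^2]\le CK^6\iint_{b<a}\frac1b\min\Big\{\frac1{a-b},\mathcal{V}(a)\Big\}\lambda(db)\lambda(da).
\]
For $b\le a/2$ the integrand is at most $2/(ab)$, whose integral is at most $2$. For $a/2<b<a$ we use $L(b)\ge L(a)$. The integral over these $b$ is at most
\[
\frac{2}{aL(a)}\int_0^1\min\{s^{-1},\mathcal{V}(a)\}\,ds\le\frac4a ,
\]
so they contribute at most $4$. This proves the first bound. Lemma \ref{Lem:mom} (1) gives $E_o[S_1]\ge c$, and the second bound follows from the Paley-Zygmund inequality.
\end{proof}

\section{Poisson boundary}\label{Sec:PB}
Both parts of Theorem \ref{Thm:main} will follow from the next criterion. Its integral test is of the same type as the one found in \cite{HH} for the existence of infinitely many cut times.

\begin{theorem}\label{Thm:crit}
Suppose that Assumption \ref{Ass} (1) holds, and that there is $p_1\in(0,1/2]$ such that, for every choice of $o$,
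\begin{equation}\label{eq:test}
\int_{\mathcal{L}_o}\frac{da}{a\log(e+\mathcal{V}(a))}=\infty ,
\end{equation}
with $\mathcal{V}(a)<\infty$ for all levels. Then $\zeta$ is the Poisson boundary.
\end{theorem}

Here is the idea. Let $\xi=\lim_nh(Y_n)$ and $f=E[\xi\mid\zeta]$. If $R\cap N_a=\{y\}$ for a small level $a$, then $\xi$ is close to $h(\zeta1_{A_a},y)$, which is a function of $\zeta$. The event $R\cap N_a=\{y\}$ is not determined by $\zeta$, but there is a signed function of the lamps on $N_a$ whose conditional mean is almost its indicator. (The same inversion of random thinning underlies the estimator of Good and Toulmin \cite{GT}.) Combining the two, we build a function $\Psi$ of $\zeta$ such that $E[(\xi-f)\Psi]$ is close to $E[(\xi-f)^2S_1]$. The former is zero, and this forces $\xi=f$.

\subsection{Relations between harmonic functions and the final configuration}\label{subsec:rel}
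Fix a vertex $x_0$, and write $P$ and $E$ for the lamplighter walk started at $x_0$ with all lamps off. Let $h$ be harmonic with $0\le h\le1$. Put
\begin{gather*}
\xi=\lim_{n\to\infty}h(Y_n),\qquad \xi_M=h(Y_M),\\
f=E[\xi\mid\zeta],\qquad f_M=E\big[\xi\bigm|\zeta|_{B(x_0,M)}\big],\\
\Delta_M=|f-f_M|+\sup_{n\ge M}|h(Y_n)-\xi_M| .
\end{gather*}
By martingale convergence, $\Delta_M\to0$ almost surely and in $L^2$. Moreover
\begin{equation}\label{eq:Delta}
|(\xi-f)-(\xi_M-f_M)|\le\Delta_M\le2 .
\end{equation}
In this subsection $o$ is arbitrary, and $a$ is a level with $B(x_0,M)\subset A_a$. For $y\in N_a$ set
\[
\psi_{a,y}=h(\zeta1_{A_a},y),\qquad E_{a,y}=\{R\cap N_a=\{y\}\}.
\]

\begin{lemma}\label{Lem:rearr}
If $y\in N_a$ is good, then for every $n\ge1$,
\[
E\big[|\psi_{a,y}-\xi_M|;E_{a,y}\big]\le2^nE[\Delta_M;E_{a,y}]+(1-p_1)^nP(E_{a,y}).
\]
\end{lemma}

\begin{proof}
We may assume $P(E_{a,y})>0$, and we condition on $E_{a,y}$. The path consists of an initial piece up to time $T_y>M$, then $j\ge0$ loops from $y$ to $y$, and a final piece that never returns to $A_a\cup N_a$. The number $j$ is geometric. Since $y$ is good, $j\ge n$ has conditional probability at most $(1-p_1)^n$.

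The interior of each loop lies either in $A_a$ or outside $A_a\cup N_a$. Call the loop inner or outer accordingly, and let $O$ be the event that all inner loops precede all outer loops. Given $j$, the loops are independent and identically distributed, and independent of the other two pieces. By (F1), permuting them does not change the conditional law of $(Y_M,\zeta)$ given the path. At least a fraction $2^{-j}$ of the permutations produce $O$. Therefore
\[
E\big[|\psi_{a,y}-\xi_M|;\,E_{a,y},\,j<n\big]\le2^nE\big[|\psi_{a,y}-\xi_M|;\,E_{a,y}\cap O\big].
\]

On $E_{a,y}\cap O$, let $\sigma>M$ be the time just after the last visit to $A_a$. Then $X_\sigma=y$, $\eta_\sigma=\zeta$ on $A_a$, and $\eta_\sigma=0$ outside $A_a\cup\{y\}$. By (F2), $\psi_{a,y}=h(Y_\sigma)$. Hence $|\psi_{a,y}-\xi_M|\le\Delta_M$ on this event, and the lemma follows.
\end{proof}

For $\epsilon\in(0,1/2)$ and $y\in N_a$, define
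\[
\chi_{a,y}=2\zeta(y)\prod_{z\in N_a\setminus\{y\}}(2\epsilon-1)^{\zeta(z)}.
\]
Let $\mathcal{H}_a$ be the $\sigma$-field generated by $\mathcal{F}_M$, the path $\{X_n\}$ and the values of $\zeta$ outside $N_a$. The variables $\xi_M$, $f_M$, $\psi_{a,y}$ and $v_a$ are $\mathcal{H}_a$-measurable.

\begin{lemma}\label{Lem:sign}
We have $|\chi_{a,y}|\le2\cdot1_{\{y\in R\}}$, and
\[
E[\chi_{a,y}\mid\mathcal{H}_a]=1_{\{y\in R\}}\,\epsilon^{v_a-1},\qquad
E\big[|\chi_{a,y}|\bigm|\mathcal{H}_a\big]=1_{\{y\in R\}}(1-\epsilon)^{v_a-1}.
\]
\end{lemma}

\begin{proof}
All visits to $N_a$ occur after time $M$. So by (F1), given $\mathcal{H}_a$, the lamps on $R\cap N_a$ are independent fair coins and the other lamps on $N_a$ are off. The factor of a visited vertex $z\ne y$ equals $1$ or $2\epsilon-1$ with equal probability. Its mean is $\epsilon$, and the mean of its absolute value is $1-\epsilon$.
\end{proof}

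\subsection{Proof of Theorem \ref{Thm:crit}}
We keep the notation of subsection \ref{subsec:rel}. It suffices to prove that $\xi=f$ almost surely. Indeed, writing $f=\varphi(\zeta)$, we then have $h(Y_n)=E[\xi\mid\mathcal{F}_n]=E_{Y_n}[\varphi(\zeta)]$, and \eqref{eq:rep} follows by irreducibility. Suppose, for a contradiction, that $P(|\xi-f|\ge\tau)>0$ for some $\tau>0$.

\underline{Step I}: We choose $o$ and $\lambda$. Let $c_*$ be the constant of Proposition \ref{Prop:S}. By L\'evy's zero-one law, there are $M_0$ and an atom $F$ of $\mathcal{F}_{M_0}$ with $P(F)>0$ and
\[
P(|\xi-f|\ge\tau\mid F)\ge1-c_*/2 .
\]
Let $o$ be the value of $X_{M_0}$ on $F$. Let $M\ge M_0$. By \eqref{eq:test} there is an admissible $\lambda$ carried by levels $a$ so small that $B(x_0,M)\subset A_a$.

Given $F$, the variable $S_1$ has the same law as under $P_o$. Hence
\begin{equation}\label{eq:low}
E[(\xi-f)^2S_1]\ge c_0:=\tau^2c_*^2P(F)/2 .
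\end{equation}
With probability at least $p_0^{M_0}$, a walk from $o$ begins by following a geodesic to $x_0$, and this geodesic meets none of the sets $N_a$ under consideration. So $E[S_K^2]\le p_0^{-M_0}E_o[S_K^2]$, and
\begin{equation}\label{eq:up}
E[S_K]\le E[S_K^2]^{1/2}\le C_0K^3\qquad(K\ge1).
\end{equation}
Neither $c_0$ nor $C_0$ depends on $M$ or on $\lambda$.

\underline{Step II}: Define
\[
\Psi=\int\sum_{y\in N_a}w_a(y)\,\chi_{a,y}\,(\psi_{a,y}-f_M)\,\lambda(da).
\]
This is a bounded function of $\zeta$, so $E[(\xi-f)\Psi]=0$. We use \eqref{eq:Delta}, separate the levels with $v_a\le K$ from the others, and apply Lemma \ref{Lem:sign}. This gives
\begin{equation}\label{eq:Psiup}
\begin{split}
E[(\xi_M-f_M)\Psi]&\le E[\Delta_M|\Psi|]\\
&\le2E[\Delta_MS_K]+2\sum_{k>K}(1-\epsilon)^{k-1}E[S_k].
\end{split}
\end{equation}

\underline{Step III}: On the other hand, conditioning on $\mathcal{H}_a$ at each level, we find that $E[(\xi_M-f_M)\Psi]$ equals
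\[
\int E\Big[(\xi_M-f_M)\,\epsilon^{v_a-1}\sum_{y\in R\cap N_a}w_a(y)(\psi_{a,y}-f_M)\Big]\lambda(da).
\]
The terms with $v_a=k\ge2$ contribute at most $\epsilon^{k-1}E[S_k]$ in absolute value. In the terms with $v_a=1$ we replace $\psi_{a,y}$ by $\xi_M$, which turns their sum into $E[(\xi_M-f_M)^2S_1]$. By Lemma \ref{Lem:rearr}, the error made is at most $2^nE[\Delta_MS_1]+(1-p_1)^nE[S_1]$. By \eqref{eq:Delta} and \eqref{eq:low}, we also have $E[(\xi_M-f_M)^2S_1]\ge c_0-2E[\Delta_MS_1]$.

Comparing with \eqref{eq:Psiup}, and using \eqref{eq:up} and the Cauchy-Schwarz inequality, we arrive at
\begin{align*}
\frac{c_0}{C_0}\le{}&\sum_{k\ge2}k^3\epsilon^{k-1}+(1-p_1)^n+2\sum_{k>K}k^3(1-\epsilon)^{k-1}\\
&+(2^n+2+2K^3)\,E[\Delta_M^2]^{1/2}.
\end{align*}
Let first $M\to\infty$, then $n,K\to\infty$, and finally $\epsilon\to0$. The right-hand side tends to $0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{Thm:main} (I)}
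By Assumption \ref{Ass} (2), we can choose $p_1$ so that all vertices, and hence all levels, are good. So it is enough to show that, for every $o$, $\mathcal{V}(a)$ is bounded by a constant times a power of $1/a$. By irreducibility, Assumption \ref{Ass} (3) holds at every $o$, with a constant depending on $o$.

We have $\sup_xg(x,x)\le(p_1\inf_x m(x))^{-1}<\infty$. The kernel $g$ is positive semidefinite, so the Cauchy-Schwarz inequality gives
\begin{align*}
\sum_{k\ge n}\frac{p_k(o,x)}{m(x)}=\sum_zp_n(o,z)g(z,x)
&\le\Big(\sum_{k\ge2n}\frac{p_k(o,o)}{m(o)}\Big)^{1/2}g(x,x)^{1/2}\\
&\le Cn^{-(d_s-2)/4}.
\end{align*}
Choose $n\le Ca^{-4/(d_s-2)}$ so that this is at most $a/2$. Then $\sum_{k<n}p_k(o,x)\ge a\,m(x)/2$ for all $x\in A_a$. Summing over $x$ yields $\mathcal{V}(a)\le2n/a$. Thus \eqref{eq:test} holds, and Theorem \ref{Thm:crit} applies. \qed

\subsection{Proof of Theorem \ref{Thm:main} (II)}
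Assumption \ref{Ass} (1) holds with $p_0=1/(2d)$, but the cluster is not uniformly transient. We use two known results. Here $|\cdot|$ is the Euclidean norm, and the constants depend only on $d$ and the percolation parameter.
\begin{itemize}
\item[(a)] (Barlow and Hambly \cite{BH}.) Almost surely, for each $o\in V(G)$ we have $c|z|^{2-d}\le g(z,o)\le C|z|^{2-d}$ for all but finitely many $z\in V(G)$.
\item[(b)] (Armstrong and Dario \cite{AD}, the large-scale Lipschitz estimate.) There are random variables $\mathcal{X}(z)\ge2$, $z\in\mathbb{Z}^d$, which are translates of one another and have all moments finite, with the following property. Let $r\ge2\mathcal{X}(z)$, and let $\phi$ be harmonic with $|\phi|\le1$ on the part of $G$ within Euclidean distance $r$ of $z$. Then, on the part of $G$ within distance $\mathcal{X}(z)$ of $z$, the root mean square deviation of $\phi$ from some constant is at most $C\mathcal{X}(z)/r$.
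\end{itemize}
By the Borel-Cantelli lemma, $\mathcal{X}(y)\le|y|/4$ for all but finitely many $y$. Fix $o$, and apply (b) to a multiple of $u$ with $r=|y|/2$. For all but finitely many $y\in V(G)$ we obtain
\[
\sum_{x\sim y}(u(x)-u(y))^2\le C\mathcal{X}(y)^{d+2}|y|^{2-2d}.
\]

Let $t$ be small and put $\rho=t^{-1/(d-2)}$. By (a) and \eqref{eq:basic}, if $a\in[t,2t]$ and $y\in N_a$, then $|y|\asymp\rho$. An edge $xy$ contributes to $\theta_a(y)$ only when $u(y)\le a<u(x)$. So Lemma \ref{Lem:comp} gives
\[
\frac1t\int_t^{2t}\omega_1^a(N_a\setminus\mathcal{G})\,da
\le\frac{C}{\rho^d}\sum_{|y|\le C\rho}\mathcal{X}(y)^{d+2}1_{\{y\in V(G)\setminus\mathcal{G}\}}.
\]
By the ergodic theorem, as $t\to0$ the right-hand side converges to a constant times $\mathbb{E}[\mathcal{X}(0)^{d+2};\,0\in V(G)\setminus\mathcal{G}]$, where $\mathbb{E}$ refers to the percolation measure. The cluster is transient, so this expectation tends to $0$ with $p_1$. Fix a non-random $p_1\le 1/2$ for which the limit is less than $1/4$.

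Then for all small $t$, at least half of the levels in $[t,2t]$ are good. Also $\mathcal{V}(a)\le Ca^{-d/(d-2)}$ for small $a$, by (a). Hence the interval $[2^{-k},2^{-k+1}]$ contributes at least $c/k$ to \eqref{eq:test} for all large $k$, and Theorem \ref{Thm:crit} applies. \qed

\section{A counterexample}\label{Sec:counter}
This section proves Theorem \ref{Thm:counter}. The graph is a barely transient ladder. Its rungs are designed so that the lamps record how often each rung is crossed. From these numbers and the remote future of the path one can recover the side on which the walker started. The lamps alone do not determine this side.

\subsection{Construction of the graph}
Put $r_i=(i+2)^{-1}(\log(i+2))^{-2}$ for $i\ge0$, and $r_{-1}=\infty$. We begin with vertices $x_i^+,x_i^-$ ($i\ge0$), called {\it terminals}. Positive integers $\Lambda_i\ge5$, $D_i$ and $\ell_i\ge2^{D_i}$ will be chosen below.

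The $i$-th {\it rung} consists of two binary trees of depth $D_i$, rooted at $x_i^+$ and $x_i^-$, whose corresponding leaves are joined by disjoint paths of length $\ell_i$. We call these paths {\it wires}. At each distance from $x_i^+$, the edges of the rung have equal weights, with sum
\[
M_i=\Lambda_i(r_{i-1}^{-1}+r_i^{-1})(2D_i+\ell_i).
\]
So inside the rung the distance from $x_i^+$ performs a simple random walk, and the rung has effective conductance $\Lambda_i(r_{i-1}^{-1}+r_i^{-1})$. We will take $\ell_i$ large enough for $M_i$ to be increasing.

We join $x_i^+$ to $x_{i+1}^+$, and $x_i^-$ to $x_{i+1}^-$, by two identical paths of resistance $r_i$, called {\it rails}. A rail ends with edges of weights $2M_i,4M_i,\dots$, continued as long as these do not exceed $M_{i+1}$. These edges have total resistance less than $1/M_i\le r_i/2$. They are preceded by edges with weights in $[M_i/2,M_i]$, which make up the remaining resistance.

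The degrees are at most $4$, the weights are bounded below, and the weights of adjacent edges differ by a factor of at most $4$. Hence Assumption \ref{Ass} (1) holds.

Let $Z$ be the sequence of terminals visited by $\{X_n\}$, with immediate repetitions removed. It is the random walk on a ladder whose edges have the effective conductances above, so its law does not depend on $D_i$ or $\ell_i$. Ignoring the rung steps, the index $i$ of $Z$ moves as the birth and death chain with resistances $r_i$. We call it the {\it height chain}. It is transient, and so is $G$. Given the height chain, the numbers of rung steps made during its successive stays are independent. They are geometric on $\{0,1,\dots\}$, with mean $\Lambda_i$ at height $i$.

Let $\phi$ be a bounded harmonic function on $G$. Then $\phi(x_i^+)+\phi(x_i^-)$ is harmonic for the height chain, and therefore constant. If $d_i=\phi(x_i^+)-\phi(x_i^-)$, then $(1+2\Lambda_i)d_i$ is a convex combination of the neighboring values $d_{i\pm1}$. As $d_i$ is bounded, it vanishes. So $\phi$ is constant on the terminals, and hence on $G$.

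\subsection{Choice of the parameters}
In this subsection the walk starts at $x_0^+$ with all lamps off. Let $s_i$ be the number of stays of the height chain at $i$, and $n_i$ the number of steps of $Z$ along the $i$-th rung. The law of $s_i$ does not depend on the parameters. So we may choose $\Lambda_i$ so large that
\begin{equation}\label{eq:Lambda}
P(n_i<4^is_i^2)\le2^{-i}.
\end{equation}

\begin{lemma}\label{Lem:rails}
Almost surely, all but finitely many rails are crossed.
\end{lemma}

\begin{proof}
Let $U_i$ be the number of steps of the height chain from $i+1$ to $i$. James, Lyons and Peres \cite{JLP} proved that a birth and death chain with resistances $r_i\asymp i^{-1}(\log i)^{-2}$ has almost surely finitely many cutpoints. In particular, $U_i=0$ for only finitely many $i$.

Let $q_i=r_{i+1}/(r_i+r_{i+1})$ be the probability of a step from $i+1$ to $i$, and put $t_i=\sum_{j\ge i}r_j$. Given $U_0,\dots,U_i$, the chain makes $U_i$ excursions from $i+1$ conditioned to return to $i$, and one conditioned not to, all independent. Each of the former steps down at once with probability at least $q_i$. The last one never returns to $i+1$ with probability
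\[
\frac{(1-q_i)\,r_{i+1}/t_{i+1}}{r_i/t_i}\ge q_i .
\]
Thus $P(U_{i+1}=0\mid U_0,\dots,U_i)\ge q_i^{U_i+1}\ge3^{-U_i-1}$ for large $i$. The conditional Borel-Cantelli lemma now shows that $\sum_i3^{-U_i}<\infty$ almost surely.

A geometric variable of mean at least $5$ has either parity with probability at most $6/11$. So, given the height chain, the $2U_i+1$ passages between heights $i$ and $i+1$ all use the same rail with probability at most $(6/11)^{2U_i}\le3^{-U_i}$. The Borel-Cantelli lemma finishes the proof.
\end{proof}

\begin{lemma}\label{Lem:count}
One can choose $D_i$, an arbitrarily large $\ell_i$, and a function $\hat n_i$ of the lamps in the $i$-th rung, so that $P(\hat n_i(\zeta)\ne n_i)\le2^{-i}$.
\end{lemma}

\begin{proof}
We drop the index $i$. Let $\delta>0$ be a small rational number, and consider only those $\ell$ for which $k=\delta\ell$ is an integer. Let $\hat n$ be the number of wires that contain no $k$ consecutive unlit vertices.

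Consider the excursions of the walk into the rung. Each starts at a terminal and ends at the next visit to a terminal. Call an excursion {\it deep} if it reaches distance $D+k$ from its starting point, and assign to it the wire in which this first happens. An excursion reaches distance $j$ with probability $1/j$. So the expected number of excursions that do so is $E[n](2D+\ell)/j$, where $E[n]<\infty$ does not depend on $D$ or $\ell$. We choose $\delta$, $D$ and $\ell$ in this order, so that each of the following four events has probability at most $2^{-i-2}$.
\begin{itemize}
\item Some excursion comes within distance $D+3k$ of the opposite terminal without crossing the rung. As $\ell\to\infty$, the expected number of these tends to $3\delta E[n]/(1-3\delta)$. We choose $\delta$ small.
\item Two deep excursions are assigned the same wire. The expected number of deep excursions is at most $2E[n]/\delta$. Given their number, their wires are independent and uniform, by symmetry. We choose $D$ large.
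\item Some deep excursion, after reaching distance $D+k$, comes to a leaf of one of the trees and then again penetrates a wire to depth $k$. For each deep excursion this has probability at most $D/(D+k)$, which tends to $0$ as $\ell\to\infty$.
\item Some wire contains $k$ consecutive vertices that are visited but unlit in $\zeta$. This has probability at most $2^D(\ell+1)2^{-k}$, which tends to $0$ as $\ell\to\infty$.
\end{itemize}
Suppose that none of these events occurs. Then the $n$ crossings cover $n$ different wires, and each of these is counted by $\hat n$. Every other wire contains $k$ consecutive unvisited vertices. Hence $\hat n=n$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:counter}}
Let $\pi_j$ be the number of steps of $Z$ between $x_j^+$ and $x_{j+1}^+$, in either direction, and put
\[
B=\Big\{\pi_j+\sum_{i\le j}\hat n_i(\zeta)\text{ is odd for all large }j\Big\}.
\]
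Deleting the first step of a trajectory does not change $\zeta$, and changes only finitely many $\pi_j$. So $B$ is shift-invariant, and $h(\bm{x})=P_{\bm{x}}(B)$ is harmonic. If $h$ had the form \eqref{eq:rep}, then from every starting point we would have
\begin{equation}\label{eq:contra}
1_B=\lim_nh(Y_n)=\varphi(\zeta)\qquad\text{almost surely}.
\end{equation}

We couple two lamplighter walks $Y$ and $Y'$, started at $x_0^+$ and $x_0^-$ with all lamps off. First take $Z'$ to be the mirror image of $Z$. Given $Z$, the walk on $G$ is built from independent pieces. At each visit of $Z$ to a terminal, the walk makes a geometric number of loops that avoid the other terminals. It then crosses to the next terminal without meeting a terminal on the way. We match these pieces for the two walks.

Both walks cross the $i$-th rung $n_i$ times. By reversibility, the set of vertices visited by a crossing has the same law in both directions, so we can use the same sets for both walks. A crossing of a rail visits the whole rail. By Lemma \ref{Lem:rails}, both walks cover all but finitely many rails.

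It remains to match the loops. Let $k_i^\pm$ be the number of visits of $Z$ to $x_i^\pm$; for $Z'$ these two numbers are interchanged. We have $|k_i^+-k_i^-|\le s_i$ and $k_i^++k_i^-=n_i+s_i$, so $k_i^\pm\ge n_i/2$. The sums of $k$ and of $k+1$ independent geometric variables with a common ratio $q$ are at total variation distance at most $1/(2\sqrt k)$. Indeed, the likelihood ratio at $n$ is $(1-q)(n+k)/k$, and its variance is $q/k$. Hence, given $Z$, the total numbers of loops made by the two walks at $x_i^+$ can be coupled to agree except with probability $s_i/\sqrt{n_i}$. The same holds at $x_i^-$. By \eqref{eq:Lambda} and the Borel-Cantelli lemma, the numbers agree at all but finitely many terminals. At those terminals we use the same loops for both walks.

In this coupling the visited sets $R$ and $R'$ almost surely differ in finitely many vertices. By (F1) we can couple the lamps so that $P(\zeta=\zeta')>0$.

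The walk $Z$ starts in $\{x_0^+,\dots,x_j^+\}$ and eventually leaves this set, so $\pi_j+\sum_{i\le j}n_i$ is odd. By Lemma \ref{Lem:count}, the parity of $\pi_j+\sum_{i\le j}\hat n_i(\zeta)$ is therefore eventually constant. Moreover $\pi_j+\pi_j'=2U_j+1$ is odd. So on $\{\zeta=\zeta'\}$, almost surely exactly one of $Y$ and $Y'$ belongs to $B$. This contradicts \eqref{eq:contra}. \qed

\end{document}
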